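\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\tg}{\tilde\gamma}

\begin{document}
\title{Doubly resonant photon interactions in a weakly interacting medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two dark-state polaritons scatter resonantly when a control field shifts a dimer of their matter constituents to the collision energy. The known enhancement of the cross-section saturates at $(\varepsilon_d/\gamma_c)^2$, with $\varepsilon_d$ the binding energy and $\gamma_c$ the decay rate of the excitations. We prove that no uniform continuous-wave dressing can lift this ceiling if only the excitations interact. We then show that equally weak interactions with the ground-state atoms do lift it. For a dilute condensate we obtain the polariton scattering amplitude in closed form for three arbitrary scattering lengths. It has a double resonance at which the enhancement grows as $(\varepsilon_d/\gamma_c)^6$. At higher density $n$, the amplitude exceeds its former limit by a factor close to $1/(32\pi na^3)$ at unchanged polariton lifetime, and scales with the scattering length as $1/a^4$ instead of $1/a$. The effect extends to finite-range potentials and, with two colors, to generic binding energies.
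\end{abstract}
\maketitle

Photons in a medium interact through the matter excitations with which they form polaritons \cite{Carusotto2013}. Rydberg states make this interaction strong enough to act between single photons \cite{Peyronel2012,Bienias2014}, whereas the short-range forces of most media require some form of enhancement. Polariton pairs have therefore been tuned to biexciton states \cite{Wouters2007,Carusotto2010,Takemura2014,Bleu2021}, and the light coupling has been shown to strengthen exciton collisions by moving them off the energy shell \cite{Bleu2020,Nakano2024}. For dark-state polaritons \cite{Fleischhauer2000}, Camacho-Guardian, Bastarrachea-Magnani, Pohl, and Bruun \cite{CG} found that the control field can shift a dimer of two long-lived $|c\rangle$ excitations into resonance. For mass $m$, scattering length $a$, and binding energy $\varepsilon_d=1/ma^2$ ($\hbar=1$), they obtained
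\begin{equation}
\frac{\sigma_{\rm res}}{\sigma_0}=\Big(\frac{\varepsilon_d}{\tg}\Big)^2\le\Big(\frac{\varepsilon_d}{\gamma_c}\Big)^2 .
\label{old}
\end{equation}
Here $\tg\ge\gamma_c$ is the width of a light-dressed excitation. We keep their measure of interaction strength, $\sigma/\sigma_0=|\T/\T_0|^2$, where $\T$ is the polariton scattering matrix and $\T_0=4\pi a/m$.

Here, we show how to exceed Eq.~\eqref{old} by orders of magnitude with the same three levels and decay rates. We first prove that it cannot be improved by a more elaborate dressing of $|c\rangle$. The additional resource is the interaction with the ground-state atoms $|g\rangle$, which Ref.~\cite{CG} regards as a mean-field shift. If this interaction supports a $gc$ dimer, one photon can bind two atoms of the medium, and a second photon can convert this dimer into the $cc$ dimer. The two bound states overlap almost perfectly, so the second step avoids the small probability $\sim na^3$ of finding two free atoms within a dimer radius. This raises the exponent in Eq.~\eqref{old} from two to six at low density, and multiplies the cross-section by about $(32\pi na^3)^{-2}$ at higher density.

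Consider a uniform condensate of density $n$ in the state $|g\rangle$. The probe light drives $|g\rangle\to|e\rangle$ with collective coupling $g$, and a control field drives $|e\rangle\to|c\rangle$ with Rabi frequency $\Omega\ll g$. The state $|e\rangle$ has detuning $\Delta$ and decay rate $\gamma$. As in the derivation of Eq.~\eqref{old}, we take zero two-photon recoil and eliminate the far-detuned $|e\rangle$ state. An atom in a probe field of photon density $n_a$ and two-photon detuning $\omega$ then has the internal Hamiltonian
\begin{equation}
h=\delta\,\big(|c\rangle+\beta|g\rangle\big)\big(\langle c|+\beta\langle g|\big)-z\,|c\rangle\langle c| ,
\label{h}
\end{equation}
with $\delta=-\Omega^2/(\Delta-i\gamma)$, $\beta^2=g^2n_a/n\Omega^2$, and $z=\omega+i\gamma_c$. A $|c\rangle$ atom that is not hybridized with the probe lies at the complex energy $u=\delta-z$. All results are evaluated at the transparency point $\omega=0$, where
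\begin{equation}
u=-\frac{\Omega^2}{\Delta}-i\tg,\qquad \tg=\gamma_c+\frac{\Omega^2}{\Delta^2}\gamma .
\end{equation}
The pairs $gg$, $gc$, and $cc$ have zero-range interactions with scattering lengths $a_0\ge0$, $a_1$, and $a_2\equiv a$. We write $\alpha_j=1/a_j$. Reference~\cite{CG} treats $a_0=a_1=0$.

Let us first ask whether more fields would help in that case. Couple $|c\rangle$ to any finite set of non-interacting levels of the same mass, by couplings that are uniform and are static in a rotating frame. The added levels may be lossless. In Sec.~\ref{S1} of the Supplemental Material we prove that the scattering matrix of the dressed $|c\rangle$ excitations obeys
\begin{equation}
|\T_{cc}|\le|\T_0|\Big(\frac{\varepsilon_d}{\gamma_c}+\frac12\Big)
\label{bound}
\end{equation}
at every real energy. The three-level scheme already attains this bound for $\gamma_c\ll\varepsilon_d$.

We therefore include all three interactions. The probe mode couples linearly to the atoms, so its self-energy $\Sigma$ and two-photon vertex $\Gamma$ are the Taylor coefficients of the energy density of the gas in a classical probe field. Attaching the photon residue to the vertex gives the forward scattering matrix of the polaritons,
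\begin{equation}
\mathcal E=\mathcal E_0+\Sigma n_a+\tfrac12\Gamma n_a^2+\dots,\quad
\T=\frac{\Gamma}{(1-\partial_\omega\Sigma)^2}.
\label{def}
\end{equation}
Two polaritons in a mode of large volume $V$ are shifted by $\T/V$. For a dilute gas \cite{Pethick},
\begin{equation}
\mathcal E=ne_-+\frac{2\pi n^2}{m}A ,
\label{dilute}
\end{equation}
where $e_-$ is the eigenvalue of $h$ connected to $|g\rangle$, and $A$ is the scattering length of two atoms in that eigenstate. The length $A$ follows exactly from the known three-channel solution for Rabi-coupled bosons \cite{Lavoine2021}.

Expanding Eq.~\eqref{dilute} to fourth order in $\beta$ (Sec.~\ref{S2}) gives the collisional part of the polariton interaction,
\begin{equation}
\T=\frac{F^2\,\T_{cc}+4\pi R/m}{(1+x)^2},\qquad \T_{cc}=\frac{4\pi}{mD_2},
\label{main}
\end{equation}
where $D_1=\alpha_1-\sqrt{mu}$, $D_2=\alpha_2-\sqrt{2mu}$, and
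\begin{equation}
F=\eta+2f\,\frac{\alpha_2-\alpha_1}{D_1},
\label{F}
\end{equation}
with $f=1-a_0/a_1$ and $\eta=1-2a_0/a_1+a_0/a_2$. The remainder $R$, given in Eq.~\eqref{R}, is quadratic in $1/D_1$ and does not contain $D_2$. The number $x\propto n$, given in Eq.~\eqref{xfull}, corrects the polariton residue. There is also a one-atom saturation term $\T_{\rm sat}\simeq2i\gamma_c/n(1+x)^2$, which is present without collisions and which we keep separate.

Two limits check this result. Sending $a_0$ and then $a_1$ to zero gives $F=-1$ and $R=x=0$. At ${\rm Re}\,u=\varepsilon_d/2$ we then have $\T_0/\T=1-\sqrt{1-2i\tg/\varepsilon_d}$, which is the amplitude behind Eq.~\eqref{old}. For $a_0=a_1=a_2$ we find $F=R=0$, as required when the interaction commutes with the light coupling. Ground-state collisions thus control the strength of the resonance, and can even remove it.

They can also amplify it, because $F$ has a pole of its own. For $a_1>0$ the zero of $D_1$ is the $gc$ dimer, with binding energy $\varepsilon_b=1/ma_1^2$. The zeros of $D_1$ and $D_2$ coincide when
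\begin{equation}
a_1=\sqrt2\,a,\qquad -\frac{2\Omega^2}{\Delta}=\varepsilon_d .
\label{cond}
\end{equation}
The second condition is the control-field setting of Ref.~\cite{CG}. The first requires only that the two interactions be of comparable strength, in a definite ratio. For $\tg\ll\varepsilon_d$ and fixed $f\ne0$ we then have $D_1\simeq i\alpha_1\tg/\varepsilon_d$ and $F\simeq-2i(\sqrt2-1)f\varepsilon_d/\tg$. The remainder is smaller than the first term of Eq.~\eqref{main} by a factor of order $\tg/\varepsilon_d$. At densities for which $|x|\ll1$, we obtain
\begin{equation}
\frac{\sigma_{\rm res}}{\sigma_0}=16(\sqrt2-1)^4f^4\Big(\frac{\varepsilon_d}{\tg}\Big)^6
\approx0.47f^4\Big(\frac{\varepsilon_d}{\tg}\Big)^6 .
\label{six}
\end{equation}
Since the numerator of Eq.~\eqref{main} has no pole of order higher than three, six is the largest exponent available in this regime.

The origin of this result, and its density dependence, are clearest for general short-range potentials. Let $\psi_0$ be the zero-energy $gg$ scattering state, normalized to one at large distance, and let $\phi_b$ and $\phi_d$ be the $gc$ and $cc$ bound states. Define the overlaps $I=\int\psi_0\phi_b\,d^3r$ and $O=\int\phi_b\phi_d\,d^3r$. Near the double resonance (Sec.~\ref{S3}),
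\begin{equation}
\T\simeq\frac{x}{(1+x)^2}\,\frac{O^2\varepsilon_d^2}{n(\varepsilon_d-2u)},\qquad
x\simeq\frac{nI^2\varepsilon_b^2}{(u-\varepsilon_b)^2}.
\label{pole}
\end{equation}
The relative corrections are of order $|u-\varepsilon_b|/\varepsilon_d$ and $|2u-\varepsilon_d|/\varepsilon_d$. For zero range, $I^2=8\pi a_1^3f^2$ and $O^2=4a_1a/(a_1+a)^2\approx0.97$. With these values Eq.~\eqref{pole}, which is derived independently of Eq.~\eqref{main}, reproduces Eq.~\eqref{six}.

The quantity $|x|$ is the ratio of $gc$ dimers to free $|c\rangle$ atoms in one polariton. Exactly at Eq.~\eqref{cond}, $x$ is negative, and the nonlinearity bleaches the absorption into the $gc$ dimer. For a detuning $\Delta_b={\rm Re}\,u-\varepsilon_b$ with $|\Delta_b|\gg\tg$, $x$ is positive, and the polariton carries a coherent dimer component. The prefactor in Eq.~\eqref{pole} is then largest at $x=1$, that is, at $|\Delta_b|=\sqrt n\,|I|\varepsilon_b$. The resulting resonance has the same position and width as $\T_{cc}\simeq8\pi a^3\varepsilon_d^2/(\varepsilon_d-2u)$, but is much stronger:
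\begin{equation}
\frac{\T}{\T_{cc}}=\frac{O^2}{32\pi na^3},\qquad
\frac{m|\T|_{\rm res}}{4\pi}=\frac{O^2}{32\pi\,m\,n\,\tg\,a^4}.
\label{dense}
\end{equation}
The polariton scattering length thus grows as $1/a^4$ when the interactions are weakened in proportion, for as long as $a$ exceeds their range. The gain applies across the line shape. One can therefore detune from the $cc$ dimer by many linewidths, so that $\T$ is predominantly real, and still exceed the purely absorptive peak of Eq.~\eqref{old}.

The dimer component costs little lifetime. The real part of $\Sigma$ only shifts the probe wave number, and its imaginary part gives the polariton decay rate
\begin{equation}
\gamma_p\simeq\frac{\gamma_c+x\tg}{1+x}\le\tg \qquad(|\Delta_b|\gg\tg).
\label{loss}
\end{equation}
The ceiling in Eq.~\eqref{old} is reached for $\tg\to\gamma_c$, and in that same limit $\gamma_p=\gamma_c$. In the regime of Eq.~\eqref{six}, the added loss is $|x|\tg\ll\tg$.

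The gain also carries over to light propagation. A polariton density $n_p$ changes the probe wave number by $-\T n_p/v_g$, with $v_g=c\Omega^2/g^2(1+x)$. On the $cc$ resonance, each polariton therefore presents an absorption cross-section $2|\T|/v_g$ to the beam. Suppose that $\tg$ is dominated by scattering of control photons, $\tg=\gamma\varepsilon_d^2/4\Omega^2$, and let $\sigma_{\rm at}=2g^2/nc\gamma$ be the cross-section of one atom on optical resonance. Then
\begin{equation}
\frac{2|\T|}{v_g}=\begin{cases}16\pi na^3\,\sigma_{\rm at}&\text{for Eq.~\eqref{old}},\\[2pt]
O^2\,\sigma_{\rm at}&\text{for Eq.~\eqref{dense}}.\end{cases}
\label{abs}
\end{equation}
The small gas parameter has dropped out: one polariton absorbs about as strongly as a resonant atom.

The matching condition $\varepsilon_d\simeq2\varepsilon_b$ can be removed with two probe colors, each with its own control field. We take well-separated detunings $\Delta_j$ and different spin-wave momenta, so that the two polaritons do not mix linearly. At the transparency point of color $j$, the free $|c\rangle$ level lies at ${\rm Re}\,u_j=-\Omega_j^2/\Delta_j$. The two control intensities can then be set to ${\rm Re}\,u_1\simeq\varepsilon_b$ and ${\rm Re}(u_1+u_2)\simeq\varepsilon_d$. The cross-interaction becomes (Sec.~\ref{S3})
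\begin{equation}
\T_{12}\simeq\frac{x}{1+x}\,\frac{2O^2(\varepsilon_d-\varepsilon_b)^2}{n(\varepsilon_d-u_1-u_2)},
\label{two}
\end{equation}
with $x$ evaluated at $u_1$. This has the scalings of Eqs.~\eqref{six} and \eqref{dense} for generic binding energies.

The two-atom calculation is exact for Eq.~\eqref{h}. Its use for the gas rests on the dilute-gas expansion \eqref{dilute}, whose corrections we estimate by power counting, for comparable $a_j$ and away from three-body resonances. Quantum depletion changes the result by a fraction of order $\sqrt{na^3}$. Depletion of the condensate by $gc$ dimers changes it by a fraction of order $|x(u-\varepsilon_b)|\tg/\varepsilon_d^2$. The main correction comes from collisions of a dimer with a third atom, which shift and broaden it by an amount of order $n\T_0$. We thus require $n\T_0\ll\tg$. Equation~\eqref{six} applies for $\sqrt{na^3}\ll\tg/\varepsilon_d\ll1$, and Eq.~\eqref{dense} for
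\begin{equation}
na^3\ll\tg/\varepsilon_d\ll\sqrt{na^3}.
\end{equation}
Both of these last inequalities improve as $a$ decreases at fixed $n$ and $\tg$.

Like Eq.~\eqref{old}, our formulas omit the dissociation of dimers through $|e\rangle$. For a non-interacting $|e\rangle$ state this open channel has weight $\sim\Omega^2/\Delta^2$ and wave number $\sqrt{m|\Delta|}$. It adds a width of order $\varepsilon_d\sqrt{\varepsilon_d/|\Delta|}$, which vanishes in the far-detuned limit where the ceiling is reached. Where it matters, it lowers both entries of Eq.~\eqref{abs}. The control field must also avoid excited molecular lines.

For an illustration within the zero-range model, take the rubidium-scale values of Ref.~\cite{CG}, $\varepsilon_d/2\pi=4$~MHz and a total width $\tg/2\pi=100$~kHz, for which Eq.~\eqref{old} gives $1600$. Choose $n=10^{14}\,{\rm cm}^{-3}$, so that $na^3\approx1.5\times10^{-5}$, together with $a_0=a$ and $a_1=\sqrt2a$. Then $|x|\approx0.04$, $n\T_0/\tg\approx0.008$, and $|\T_{\rm sat}/\T|\approx0.07$, while Eq.~\eqref{six} gives $\sigma_{\rm res}/\sigma_0\approx1.4\times10^7$. For a width of a few kHz, $x=1$ is reached at $|\Delta_b|/2\pi\approx19$~kHz, and the cross-section exceeds Eq.~\eqref{old} at the same width by about $4\times10^5$. In $^{87}$Rb at low magnetic field the three scattering lengths are nearly equal, which by Eq.~\eqref{F} strongly suppresses even the single resonance. One of them would have to be shifted, for instance with a Feshbach resonance. Predictions for a specific species should use Eq.~\eqref{pole} or \eqref{two} with its actual molecular levels.

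Several ingredients of this mechanism are known. An intermediate level enhances two-photon absorption \cite{Bjorkholm1974}. Four-level schemes reach cross-sections of order $\sigma_{\rm at}$ by letting a second photon excite the stored atom to a short-lived level \cite{Schmidt1996,Harris1998}. The factor $f$ is the free--bound overlap familiar from radio-frequency spectroscopy \cite{Chin2005}, and drive-induced resonances of dressed atoms have been analyzed in detail \cite{Petrov2014,Lavoine2021,Bleu2025}. Single polaritons dressed by collisions with the medium, or by atom pairs, were studied in Refs.~\cite{Grusdt2016,Camacho2020,Konishi2021}, and medium-induced polariton interactions have been measured \cite{Tan2022}. To our knowledge, the bound \eqref{bound}, the polariton amplitude \eqref{main}, and its double resonance are new.

In conclusion, the limit $(\varepsilon_d/\gamma_c)^2$ holds for any uniform continuous-wave dressing of excitations with zero-range interactions among themselves, but it does not limit the medium as a whole. A second dimer, formed with a ground-state atom, raises the exponent to six and ultimately removes the gas parameter from the photon--photon cross-section. It remains to extend the calculation to small mode volumes, where the coupling to the dimers must be resummed, and to doped semiconductors, where trions and charged biexcitons may provide a similar ladder.

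\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Bound for arbitrary dressing}\label{S1}

Let $H$ be the internal Hamiltonian of two dressed excitations minus their real collision energy, and let $|v\rangle=|cc\rangle$. As in Eq.~\eqref{old}, the probe photon is decoupled at the momenta that form the dimer. Each $|c\rangle$ atom decays at the rate $\gamma_c$, and any other non-Hermitian term is a loss. Hence
\begin{equation}
L\equiv\tfrac i2(H-H^\dagger)\ge2\gamma_c|v\rangle\langle v| .
\end{equation}
We may assume $L>0$, by adding an infinitesimal loss that is removed at the end. Let $K=\sqrt{mH}$ be the principal square root. Only $|v\rangle$ interacts, so the scattered wave is proportional to $e^{-Kr}|v\rangle/r$. The zero-range boundary condition on its $cc$ component gives
\begin{equation}
\T_{cc}=\frac{4\pi/m}{1/a-\kappa},\qquad\kappa=\langle v|K|v\rangle .
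\end{equation}

Write $K=X-iY$ with Hermitian $X$ and $Y$, and set $G_q=(q^2+mH)^{-1}$. From $K=\frac2\pi\int_0^\infty(1-q^2G_q)\,dq$ we find
\begin{equation}
Y=\frac{2m}\pi\int_0^\infty q^2\,G_qLG_q^\dagger\,dq>0 .
\end{equation}
The anti-Hermitian part of $K^2=mH$ reads $XY+YX=mL$. Since $Y>0$, integrating $-\partial_s(e^{-sY}Xe^{-sY})$ over $s$ gives
\begin{equation}
X=m\int_0^\infty e^{-sY}Le^{-sY}ds .
\end{equation}
Take expectation values in $|v\rangle$ and use Jensen's inequality, $\langle e^{-sY}\rangle\ge e^{-s\langle Y\rangle}$:
\begin{equation}
\langle X\rangle\ge2m\gamma_c\int_0^\infty\langle e^{-sY}\rangle^2ds\ge\frac{m\gamma_c}{\langle Y\rangle}.
\end{equation}
Thus $|{\rm Im}\,\kappa^2|=2\langle X\rangle\langle Y\rangle\ge2m\gamma_c$. With $d=|1-a\kappa|=|\T_0/\T_{cc}|$ and $\xi=\gamma_c/\varepsilon_d$, it follows that
\begin{equation}
2\xi\le|1-a^2\kappa^2|\le d\,(d+2).
\end{equation}
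Therefore $1/d\le(1+\sqrt{1+2\xi})/2\xi\le1/\xi+1/2$, which is Eq.~\eqref{bound}.

\section{Scattering matrix for three scattering lengths}\label{S2}

\emph{One atom.} Define $\rho=u/\delta$, $\Lambda=\delta\beta$, and $y=\Lambda^2/u^2$. Apart from the constant $\delta\beta^2=\rho uy$, Eq.~\eqref{h} is a two-level Hamiltonian with coupling $\Lambda$ and detuning $u'=u(1-\rho y)$. It is complex symmetric, so left eigenvectors are transposes of right ones. The eigenvectors are $|-\rangle=C|g\rangle-S|c\rangle$ and $|+\rangle=S|g\rangle+C|c\rangle$, with $C^2+S^2=1$. Their splitting is $W=\sqrt{u'^2+4\Lambda^2}$, and $t\equiv S^2=(1-u'/W)/2$. Expanding in $y$,
\begin{align}
W&=u\,[1+(2-\rho)y+\dots],\nonumber\\
t&=y+(2\rho-3)y^2+\dots,\label{one}\\
e_-&=-\rho z\,(y-y^2+\dots).\nonumber
\end{align}

\emph{Two atoms.} We use the three-channel ansatz of Ref.~\cite{Lavoine2021}. In the normalized symmetric basis $(--,-+,++)$, labeled $0,1,2$, the bare pair states are
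\begin{align}
|gc\rangle&=(-\sqrt2CS,\;C^2-S^2,\;\sqrt2CS)^T,\nonumber\\
|cc\rangle&=(S^2,\;-\sqrt2CS,\;C^2)^T .
\end{align}
The zero-energy scattering state is $\Psi=v_0+e^{-\hat\kappa r}\chi/r$, with $v_0=(1,0,0)^T$, $\hat\kappa={\rm diag}(0,k,\sqrt2k)$, and $k=\sqrt{mW}$, ${\rm Re}\,k>0$. The boundary condition is $\Psi\to(1/r-\hat\alpha)\chi$ as $r\to0$, where $\hat\alpha$ has the eigenvalues $\alpha_j$ on the bare pair states. It yields $\chi=-M^{-1}v_0$ with $M=\hat\alpha-\hat\kappa$, so that $A=(M^{-1})_{00}$.

Put $p=\alpha_1-\alpha_0$ and $w=\alpha_2-2\alpha_1+\alpha_0$. For now hold $k$ fixed, and write $D_1=\alpha_1-k$ and $D_2=\alpha_2-\sqrt2k$. The symmetric matrix $M$ has the elements
\begin{align}
M_{00}&=\alpha_0+2pt+wt^2,\nonumber\\
M_{01}&=-\sqrt2CS\,(p+wt),\nonumber\\
M_{02}&=wt+\mathcal O(t^2),\nonumber\\
M_{11}&=D_1+2wt+\mathcal O(t^2),\nonumber\\
M_{12}&=-\sqrt2CS\,[p+w+\mathcal O(t)],\nonumber\\
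M_{22}&=D_2+\mathcal O(t).
\end{align}
Eliminating the two closed channels gives
\begin{equation}
\frac1A=M_{00}-\frac{M_{01}^2}{M_{11}}-\frac{(M_{02}-M_{01}M_{12}/M_{11})^2}{M_{22}-M_{12}^2/M_{11}}.
\end{equation}
With $C^2S^2=t(1-t)$, this equals $\alpha_0+b_1t+b_2t^2+\dots$, where
\begin{align}
b_1&=2p\Big(1-\frac p{D_1}\Big),\nonumber\\
b_2&=w\Big(1-\frac{2p}{D_1}\Big)^2+\frac{2p^2}{D_1}\nonumber\\
&\quad-\frac1{D_2}\Big[w-\frac{2p(p+w)}{D_1}\Big]^2 .
\end{align}
Hence $A=a_0+B_1t+B_2t^2+\dots$, with $B_1=-a_0^2b_1$ and $B_2=a_0^3b_1^2-a_0^2b_2$. We insert $a_0p=-f$, $a_0w=\eta$, $p+w=\alpha_2-\alpha_1$, and $f^2-\eta=a_0(a_0\alpha_1^2-\alpha_2)$ to get
\begin{align}
B_1&=\frac{2f^2}{D_1}+2fa_0,\nonumber\\
B_2&=\frac{F^2}{D_2}+\frac{4f^2(a_0\alpha_1^2-\alpha_2)}{D_1^2}\nonumber\\
&\quad+\frac{2f(4f^2-2\eta-f)}{D_1}+a_0(4f^2-\eta).
\end{align}
At $k=0$ these reduce to the mean-field values $B_1=2(a_1-a_0)$ and $B_2=a_0-2a_1+a_2$.

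Finally, we substitute Eq.~\eqref{one}, including the shift $k\to k[1+(2-\rho)y/2]$ in $B_1$. From here on $k=\sqrt{mu}$. The result is $A=a_0+B_1y+(F^2/D_2+R)y^2+\dots$, with
\begin{align}
R&=\frac{f^2[4a_0\alpha_1^2-4\alpha_2+(2-\rho)k]}{D_1^2}\nonumber\\
&\quad+\frac{2f(4f^2-2\eta-f)}{D_1}\nonumber\\
&\quad+a_0(4f^2-\eta)+(2\rho-3)B_1 .
\label{R}
\end{align}

\emph{Polaritons.} Equations~\eqref{def} and \eqref{dilute} now give
\begin{align}
\Sigma n_a&=ny\Big[-\rho z+\frac{2\pi n}mB_1\Big],\label{Sigma}\\
\Gamma n_a^2&=(ny)^2\Big[\frac{2\rho z}n+\frac{4\pi}m\Big(\frac{F^2}{D_2}+R\Big)\Big].\label{Gamma}
\end{align}
At fixed $\beta$ we have $\partial_\omega=-\partial_u$, $y\propto u^{-2}$, and $-\rho zy=\beta^2(\delta-\delta^2/u)$. The polariton density is therefore $n_p=(1-\partial_\omega\Sigma)n_a=n_a+ny(1+x)$, where
\begin{equation}
x=\frac{2\pi n}m\,u^2\,\partial_u\frac{B_1}{u^2}=\frac{2\pi nf^2}{kD_1^2}-\frac{4\pi nB_1}{k^2}.
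\label{xfull}
\end{equation}
The term $n_a$ is negligible for $g\gg\Omega$. Dividing Eq.~\eqref{Gamma} by $n_p^2$ gives Eq.~\eqref{main} and $\T_{\rm sat}=2\rho z/n(1+x)^2$.

Near the $gc$ dimer, $D_1\simeq ma_1(\varepsilon_b-u)/2$ and $\rho\simeq1$. Equation~\eqref{xfull} then takes the form in Eq.~\eqref{pole}, and the bracket in Eq.~\eqref{Sigma} becomes $-i\gamma_c-nI^2\varepsilon_b^2/(\Delta_b-i\tg)$. Its imaginary part is $-(\gamma_c+|x|\tg)$, which gives Eq.~\eqref{loss}.

\section{Finite range and two colors}\label{S3}

Let $H_j=-\nabla^2/m+U_j(r)$ describe the relative motion of a pair with $j$ atoms in $|c\rangle$, for short-range potentials $U_j$. Up to a constant, the pair Hamiltonian has diagonal blocks $H_j+ju'$, and neighboring blocks are coupled by $\sqrt2\Lambda$. In a large volume $V$ the unperturbed state is $\psi_0/\sqrt V$. We measure energies from this state and denote averages in it by brackets. Let $\mathcal R_j=(H_j+ju)^{-1}$, with the unperturbed state omitted from $\mathcal R_0$. Perturbation theory in $\Lambda$ gives
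\begin{align}
E^{(2)}&=-2\Lambda^2\langle\mathcal R_1\rangle,\nonumber\\
E^{(4)}&=-4\Lambda^4\big[\langle\mathcal R_1\mathcal R_2\mathcal R_1\rangle+\langle\mathcal R_1\mathcal R_0\mathcal R_1\rangle\nonumber\\
&\qquad\qquad-\langle\mathcal R_1\rangle\langle\mathcal R_1^2\rangle+\langle\mathcal R_1^2\rangle/2\delta\big].
\label{RS}
\end{align}
The last term comes from $u'=u-\Lambda^2/\delta$. The part of order $V^0$ is the energy of two independent atoms. The part of order $1/V$ is the expansion of $4\pi A/mV$.

Near the two dimers,
\begin{equation}
\mathcal R_1\simeq\frac{|\phi_b\rangle\langle\phi_b|}{u-\varepsilon_b},\qquad
\mathcal R_2\simeq\frac{|\phi_d\rangle\langle\phi_d|}{2u-\varepsilon_d},
\end{equation}
up to regular terms. The overlap of $\phi_b$ with the unperturbed state is $I/\sqrt V$. The poles of $\langle\mathcal R_1\rangle$ and $\langle\mathcal R_1^2\rangle$ therefore each carry a factor $1/V$, and their product has at most a double pole at order $1/V$. The second and fourth terms of $E^{(4)}$ also contain at most two resonant denominators. Only the first term contains three. Multiplying by the number of pairs per volume, $n^2V/2$, the most singular contributions to the energy density at each order are
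\begin{equation}
\mathcal E_{\rm res}=-\frac{n^2\Lambda^2I^2}{u-\varepsilon_b}
+\frac{2n^2\Lambda^4I^2O^2}{(u-\varepsilon_b)^2(\varepsilon_d-2u)} .
\label{Eres}
\end{equation}
The $u$ derivative of the first term equals $nyx$, so $x\simeq nI^2u^2/(u-\varepsilon_b)^2$. Equating the second term to $\frac12\T[ny(1+x)]^2$ and using $u\simeq\varepsilon_b\simeq\varepsilon_d/2$ gives Eq.~\eqref{pole}. The zero-range values of $I$ and $O$ follow from $\psi_0=1-a_0/r$ and the bound states $e^{-r/a_j}/(r\sqrt{2\pi a_j})$.

For two colors, the same expansion applies to the quasienergy, with couplings $\Lambda_j^2=u_j^2y_j$. We absorb recoil energies into the dimer detunings. We assume that $u_2$ is far from zero and from all $gc$ levels, and that $u_1-u_2$ matches no $gg$ level. The only cross term with three resonant denominators is then the sequence in which color 1 creates $\phi_b$, color 2 converts it into $\phi_d$, and both steps are reversed. It contributes
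\begin{equation}
\frac{2n^2\Lambda_1^2\Lambda_2^2I^2O^2}{(u_1-\varepsilon_b)^2(\varepsilon_d-u_1-u_2)}
\end{equation}
to $\mathcal E$. Equating this to $\T_{12}n_{p1}n_{p2}$, with $n_{p1}=ny_1(1+x)$, $n_{p2}=ny_2$, and $u_2\simeq\varepsilon_d-\varepsilon_b$, gives Eq.~\eqref{two}.

\end{document}
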